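\documentclass{amsart}
\usepackage{amssymb,mathtools,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\La}{\mathbf L}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\Sa}{\mathbf S}
\newcommand{\MT}{\underset{\sim}{\mathbf M}}
\newcommand{\NT}{\underset{\sim}{\mathbf N}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CX}{\mathcal X}
\newcommand{\CS}{\mathcal S}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\ISP}{\mathbb{ISP}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}\newline}

\begin{document}

\title{Compact bilattices and the scope of natural duality theory}
\author{Claude}
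\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrer and Priestley obtained a strong natural duality for the class generated by the four-element bilattice. We determine when such a duality exists if this generator is replaced by an arbitrary compact Hausdorff bilattice $\M$, with any additional operations and without distributivity or interlacing. The class $\ISP(\M)$ has a natural duality if and only if it has a strong one, and this happens precisely when it is closed under ultraproducts. For a wide class of metrisable generators we also characterise those dualised by closed relations. Examples show that the main theorem fails if compactness is omitted, or if the alter ego is required to be closed or to be zero-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

A bilattice carries two lattice orders, one for truth and one for knowledge, together with a negation. The distributive bilattices are the members of $\ISP(\mathbf 4)$, where $\mathbf 4$ is Belnap's four-element bilattice. Cabrer and Priestley \cite[Theorems~4.2 and~5.4]{CP1} proved that this class has a strong natural duality, whether or not bounds are included in the type, and that the only relation needed is the knowledge order. The present paper asks which other bilattices can take the place of $\mathbf 4$.

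For finite generators the answer is known. The NU Strong Duality Theorem \cite[Theorem~3.3.8]{CD} applies to every finite algebra with a lattice reduct, and economical dualities for finite default bilattices appear in \cite{CCP,CDH}. Infinite generators with a compact topology were admitted from the start by Davey and Werner \cite{DW}, but much less is known about them. Davey, Haviar and Priestley \cite{DHP} set up a general framework and gave sufficient conditions for a duality, and for a strong duality, by piggybacking on one already available. Cabrer and Priestley \cite{CP3} transferred such dualities along product representations, and so treated distributive bilattices with a generalised conflation. In another direction, Abbadini and P\v renosil \cite{AP} allow an infinite discrete generator, at the cost of representing only the finitely valued members of the class it generates.

Our main result, Theorem~\ref{main}, is a necessary and sufficient condition. \emph{If $\M$ is any compact Hausdorff algebra with a lattice reduct, then $\ISP(\M)$ has a natural duality if and only if it is a quasivariety, and in that case it has a strong duality.} No base duality or product representation is needed, the remaining operations need not be monotone, and the class need not be a variety. The condition is automatic when $\M$ is finite, which explains why it plays no part in the classical theory. The strong duality is carried by a power of $\M$, and its alter ego consists of partial operations of arity at most two.

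As in \cite{DHP}, we do not require the structure of an alter ego to be topologically closed. Closedness is required in \cite{CP3}, and Theorem~\ref{closed} addresses this stricter notion. For metrisable generators with small intervals, which include all zero-dimensional metrisable ones, closed relations dualise $\M$ exactly when the endomorphisms of $\M$ separate points uniformly. This yields a strong duality, with a closed alter ego, for a class of interlaced bilattices lying in no finitely generated variety.

Section~\ref{frame} fixes the framework and states the main theorem. Section~\ref{cuts} develops a substitute for prime filters, which is used in Section~\ref{suff} to construct the strong duality. The converse is proved in Section~\ref{nec}, by means of good ultrafilters. Closed alter egos occupy Section~\ref{clo} and applications Section~\ref{app}. In Section~\ref{sharp} we refute three natural strengthenings of the main theorem. Two of them already fail for distributive bilattices with conflation.

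\section{The natural duality framework}\label{frame}

Algebras are non-empty and finitary, and $\ISP(\M)$ includes the one-element algebras. An algebra is \emph{lattice-based} if two specified binary terms $\land,\lor$ make it a lattice. For a bilattice either pair of lattice operations will serve. We write
\[
m(x,y,z)=(x\land y)\lor(y\land z)\lor(z\land x)
\]
for the associated majority term. A \emph{compact algebra} is an algebra with a compact Hausdorff topology for which its operations are continuous. If $\M$ is compact and $U$ is an ultrafilter on $I$, then the limit along $U$ is a homomorphism $\M^I\to\M$ which factors through the ultrapower $\M^I/U$. Homomorphisms are not assumed to be continuous.

The quasivariety generated by a class $\mathcal K$ is $\ISP$ of the class of ultraproducts of members of $\mathcal K$ \cite[Theorem~V.2.25]{BS}. Thus $\ISP(\M)$ is a quasivariety if and only if it is closed under ultraproducts, if and only if it contains every ultrapower of $\M$.

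Let $\M$ be compact and let $\CA=\ISP(\M)$. Following \cite[Section~2]{DHP}, an \emph{alter ego} $\MT$ consists of the space $M$ with a set of finitary relations and finitary partial operations, possibly total or nullary, all of them \emph{algebraic}. This means that the relations, and the graphs of the operations, are subalgebras of powers of $\M$. We call $\MT$ \emph{closed} if these subalgebras are topologically closed. The category $\CX$ has as objects the isomorphic copies of closed substructures of non-zero powers of $\MT$, the empty structure being allowed when there are no nullary operations. Its morphisms are the continuous structure-preserving maps. There are contravariant hom-functors
\[
\D(\A)=\CA(\A,\M)\leq\MT^A,\qquad \E(\mathbf X)=\CX(\mathbf X,\MT)\leq\M^X,
\]
and evaluation maps $e_{\A}\colon\A\to\E\D(\A)$ and $\varepsilon_{\mathbf X}\colon\mathbf X\to\D\E(\mathbf X)$, which are embeddings. The alter ego \emph{yields a duality} if every $e_{\A}$ is surjective. The duality is \emph{full} if every $\varepsilon_{\mathbf X}$ is surjective too, and \emph{strong} if, in addition, $\MT$ is injective in $\CX$ with respect to embeddings.

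Two consequences of the definitions will be used repeatedly. A continuous map $\D(\A)\to M$ is a morphism for every alter ego if it agrees with some evaluation on each finite set. It is a morphism for every closed alter ego if it is a pointwise limit of evaluations.

We say that a class \emph{has a natural duality} if it equals $\ISP(\N)$ for some compact algebra $\N$ having an alter ego which yields a duality.

\begin{thm}[Duality Theorem for compact lattice-based algebras]\label{main}
Let $\M$ be a compact lattice-based algebra, let $\CA=\ISP(\M)$ and let $\kappa=|M|+\aleph_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\CA$ has a natural duality;
\item[(ii)] the alter ego of $\M^\kappa$ consisting of all its algebraic partial operations of arity at most two yields a strong duality on $\CA$;
\item[(iii)] $\CA$ is closed under ultraproducts.
\end{enumerate}
\end{thm}

Since $\ISP(\M^\kappa)=\CA$, (ii) implies (i). We prove (iii)$\Rightarrow$(ii) in Section~\ref{suff} and (i)$\Rightarrow$(iii) in Section~\ref{nec}.

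\section{Cuts in lattice-based algebras}\label{cuts}

We begin with three general lemmas. Subsets of a set $A$ are regarded as points of the compact space $2^A$, and filters and ideals are non-empty. A family of subsets of a lattice \emph{separates the order} if, whenever $b\nleqslant d$, some member contains $b$ but not $d$.

Call a filter $F$ \emph{optimal} if it is maximal among the filters disjoint from some ideal $J$, as in Urquhart's representation \cite{Urq}. Equivalently, $F\cap J=\varnothing$ and for each $a\notin F$ there is $f\in F$ with $f\land a\in J$. Optimal filters separate the order, by Zorn's Lemma, and their preimages under surjective homomorphisms are optimal. The first lemma is a form of the lemma on primes of Gierz and Keimel \cite{GK}.

\begin{lem}\label{optimal}
Let $\CS\subseteq 2^A$ be a closed family of up-sets of a lattice $\A$, each closed under binary meets. If $\CS$ separates the order, then it contains every optimal filter.
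\end{lem}

\begin{proof}
Let $F$ and $J$ be as above, and take $f_1,\dots,f_r\in F$ and $a_1,\dots,a_s\notin F$. Choose $f\in F$ below every $f_i$ and such that every $f\land a_j$ lies in $J$. Choose $d\in J$ above all the $f\land a_j$. Then $f\nleqslant d$. A member of $\CS$ containing $f$ but not $d$ contains every $f_i$ and no $a_j$. So $F$ lies in the closure of $\CS$.
\end{proof}

The second lemma isolates the familiar argument from the lattice version of the Stone--Weierstrass Theorem.

\begin{lem}\label{SW}
Let $Z$ be a compact space and let $(W_a)_{a\in A}$ be open subsets, indexed by a lattice, such that any two points of $Z$, equal or not, lie in a common $W_a$. Then there is $c\in A$ which, for every $z\in Z$, belongs both to the filter and to the ideal generated by $\{\,a\mid z\in W_a\,\}$.
\end{lem}

\begin{proof}
Assume $Z\neq\varnothing$. For each $z$ choose a finite set $A_z\subseteq A$ such that the sets $W_a$, for $a\in A_z$, all contain $z$ and together cover $Z$. Finitely many of the sets $\bigcap_{a\in A_z}W_a$ cover $Z$, say those given by $z_1,\dots,z_n$. Put $c=\bigwedge_j\bigvee A_{z_j}$. For any $z$, each of these joins lies in the specified filter, and at least one lies in the specified ideal.
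\end{proof}

\begin{lem}\label{tight}
Let $\kappa$ be infinite and let $S$ be a union of at most $\kappa$ closed subsets $S_j$ of a compact Hausdorff space. If $S$ contains the closure of each of its subsets of size at most $\kappa$, then $S$ is closed.
\end{lem}

\begin{proof}
Suppose $z\in\overline S\setminus S$. Choose closed neighbourhoods $V_j$ of $z$ with $V_j\cap S_j=\varnothing$. Pick a point of $S$ in each finite intersection of the $V_j$. The closure of the set of points picked is contained in $S$, and by compactness it meets $\bigcap_jV_j$. But this intersection is disjoint from $S$.
\end{proof}

For the rest of this section, $\M$, $\CA$ and $\kappa$ are as in Theorem~\ref{main}, and \emph{$\CA$ is closed under ultraproducts}.

Let $g\colon\A\to\C$ be a homomorphism in $\CA$ and let $q<p$ in $\C$. We say that $(p,q)$ \emph{splits} $g$ if, for each $a\in A$,
\begin{equation}\label{split}
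p\leq g(a)\qquad\text{or}\qquad p\land g(a)\leq q.
\end{equation}
The alternatives are mutually exclusive. When $\C=\M$ we call $\{\,a\mid p\leq g(a)\,\}$ a \emph{cut} of $\A$, \emph{carried} by $g$. A cut is an up-set, possibly empty, which is closed under binary meets and is a union of classes of $\ker g$. \emph{Dual cuts} are defined by reversing the order. The point of the definition is that both conditions in \eqref{split} are closed, even when $M$ is connected.

\begin{lem}\label{cutlem}
For $\A\in\CA$, the cuts of $\A$ form a closed subset of $2^A$ which separates the order. The order-dual statement holds for dual cuts.
\end{lem}

\begin{proof}
First, if $(p,q)$ splits $g\colon\A\to\C$, with $\C$ any member of $\CA$, then $\{\,a\mid p\leq g(a)\,\}$ is a cut. Indeed, some $h\colon\C\to\M$ satisfies $h(q)<h(p)$, and $h$ preserves each alternative in \eqref{split}.

Suppose $F$ is the limit, along an ultrafilter $U$ on $I$, of cuts given by $g_i,p_i,q_i$. These data induce a homomorphism $g\colon\A\to\M^I/U$ and a pair $(p,q)$ which splits it, with $F=\{\,a\mid p\leq g(a)\,\}$. Since $\M^I/U\in\CA$, the set $F$ is a cut.

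Now let $b\nleqslant d$, and let $F$ be a filter containing $b$ and maximal subject to omitting $d$. Take an ultrafilter $U$ on $F$ containing $F\cap{\downarrow}f$ for every $f\in F$. Let $g\colon\A\to\A^F/U$ be the diagonal embedding, let $p$ be the class of the inclusion map $F\to A$, and put $q=p\land g(d)$. Then $q<p$. If $a\in F$ then $p\leq g(a)$. If $a\notin F$ then $f\land a\leq d$ for some $f\in F$, so $p\land g(a)\leq q$. Hence $F$ is a cut.
\end{proof}

We deduce an interpolation property of Baker--Pixley type. For related infinitary forms of the Baker--Pixley Theorem see \cite{Vag,Cam}.

\begin{prop}\label{two}
Let $\A\leq\B\in\CA$ and $b\in B$. Suppose that for all $x,y\in\CA(\B,\M)$ there is $a\in A$ with $x(a)=x(b)$ and $y(a)=y(b)$. Then $b\in A$.
\end{prop}

\begin{proof}
Let $Z$ be the disjoint union of the space of cuts of $\B$ containing $b$ and the space of dual cuts containing $b$. It is compact by Lemma~\ref{cutlem}. For $a\in A$ put $W_a=\{\,F\in Z\mid a\in F\,\}$. Applying the hypothesis to homomorphisms carrying two given members of $Z$, we see that these lie in a common $W_a$. Lemma~\ref{SW} gives $c\in A$ belonging to every member of $Z$. By Lemma~\ref{cutlem}, $b\leq c$ and $c\leq b$.
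\end{proof}

For $Z\subseteq\CA(\B,\M)$ let $\theta_Z=\bigcap_{y\in Z}\ker y$, with $\theta_\varnothing=B^2$. Call $Y\subseteq\CA(\B,\M)$ \emph{saturated} if it contains every $x\in\CA(\B,\M)$ such that $\theta_Z\subseteq\ker x$ for some $Z\subseteq Y$ with $|Z|\leq\kappa$. The next result will give both the duality and its strongness.

\begin{prop}\label{key}
Let $\B\in\CA$. If $Y\subseteq\CA(\B,\M)$ is closed, is saturated and separates the points of $B$, then $Y=\CA(\B,\M)$.
\end{prop}

\begin{proof}
Let $\CS$ be the set of cuts carried by members of $Y$. For fixed $q<p$ in $\M$, the members of $Y$ split by $(p,q)$ form a closed set. On this set the map $y\mapsto\{\,b\mid p\leq y(b)\,\}$ is continuous, since the conditions in \eqref{split} are closed and complementary there. Thus $\CS$ is a union of at most $\kappa$ closed subsets of $2^B$.

For $Z\subseteq Y$ with $|Z|\leq\kappa$, let $\CS_Z$ consist of the preimages in $B$ of the cuts of $\B/\theta_Z$. This quotient belongs to $\CA$, so $\CS_Z$ is closed by Lemma~\ref{cutlem}. It contains all cuts carried by members of $Z$, and it is contained in $\CS$ because $Y$ is saturated. Lemma~\ref{tight} now shows that $\CS$ is closed.

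If $b\nleqslant d$, then $y(b)\nleqslant y(d)$ for some $y\in Y$, and by Lemma~\ref{cutlem} some member of $\CS_{\{y\}}$ contains $b$ but not $d$. By Lemma~\ref{optimal}, therefore, $\CS$ contains every optimal filter of $\B$.

Let $x\in\CA(\B,\M)$. The points of $x(\B)$ are separated by a family of at most $\kappa$ optimal filters. The preimage of each is optimal, and so is carried by a member of $Y$. The resulting set $Z$ of carriers satisfies $\theta_Z\subseteq\ker x$. Hence $x\in Y$.
\end{proof}

\section{A strong duality for a quasivariety with a compact generator}\label{suff}

We first record what is gained by passing to a power of the generator. Let $\M$ be compact, let $\kappa$ be any infinite cardinal and put $\N=\M^\kappa$. Let $\delta\colon\M\to\N$ be the diagonal map and $\pi_i$ the projections. Let $\sigma_i\colon\N^2\to\N$ replace the $i$th coordinate of its first argument by that of its second. We identify $\D(\A)=\CA(\A,\N)$ with $\CA(\A,\M)^\kappa$.

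\begin{lem}\label{power}
Let $\NT$ be an alter ego of $\N$ which includes all the operations $\delta\pi_i$ and $\sigma_i$.
\begin{enumerate}
\item[(i)] Every morphism $\alpha\colon\D(\A)\to\NT$ has the form $(x_i)\mapsto(\beta(x_i))$, for a continuous map $\beta\colon\CA(\A,\M)\to M$.
\item[(ii)] Every closed substructure of $\D(\A)$ has the form $Y^\kappa$, with $Y$ closed in $\CA(\A,\M)$.
\item[(iii)] Suppose that $\NT$ yields a duality and that, for each $\A\in\CA$, no proper closed substructure of $\D(\A)$ separates the points of $A$. Then the duality is strong.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put $\beta(x)=\pi_0(\alpha(\delta x))$ and use the fact that $\alpha$ commutes with $\delta\pi_i$.

For (ii), let $X$ be a closed substructure and put $Y=\{\,y\mid\delta y\in X\,\}$. Closure under the $\delta\pi_i$ gives $X\subseteq Y^\kappa$. Closure under the $\sigma_i$ shows that $X$ contains the members of $Y^\kappa$ which are constant outside a finite set, and these are dense in $Y^\kappa$.

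For (iii), let $\mathbf X$ be a closed substructure of $\NT^T$, and let $\A\leq\N^X$ be generated by the coordinate maps $\rho_t$, for $t\in T$. Since the structure of $\NT$ is algebraic, $w\mapsto(w(\rho_t))_{t\in T}$ embeds $\D(\A)$ in $\NT^T$. It sends evaluation at $z\in X$ to $z$, and these evaluations separate the points of $A$. By hypothesis its image is therefore exactly $X$. So $\mathbf X\cong\D(\A)$. As $e_{\A}$ is an isomorphism and $\D(e_{\A})\circ\varepsilon_{\D(\A)}$ is the identity, $\varepsilon_{\mathbf X}$ is an isomorphism. Moreover every morphism $\mathbf X\to\NT$ belongs to $A$, and so is given by a term and extends to $\NT^T$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(iii)}$\Rightarrow$\textup{(ii)}]
Let $\kappa=|M|+\aleph_0$ and let $\NT$ be the alter ego specified in (ii). Fix $\A\in\CA$ and write $X=\CA(\A,\M)$.

\step{Step 1: interpolation.}
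Let $B$ be the set of continuous maps $X\to M$ which agree with some evaluation on each subset of size at most $\kappa$. It forms a subalgebra $\B$ of $\M^X$, and we identify $\A$ with the subalgebra of evaluations. We claim that $A=B$.

For $x\in X$ define $\widehat x\in\CA(\B,\M)$ by $\widehat x(\beta)=\beta(x)$. The map $x\mapsto\widehat x$ is continuous, so its image $Y$ is closed, and $Y$ separates the points of $B$. To see that $Y$ is saturated, let $Z\subseteq X$ have size at most $\kappa$, and let $h\in\CA(\B,\M)$ be such that $h(\beta)$ depends only on $\beta{\restriction}_Z$. Put $x=h{\restriction}_A$. Given $\beta\in B$, choose $a\in A$ agreeing with $\beta$ on $Z\cup\{x\}$. Then
\[
h(\beta)=h(a)=x(a)=\beta(x),
\]
so $h=\widehat x$. By Proposition~\ref{key}, every homomorphism $\B\to\M$ lies in $Y$. Each $\beta\in B$ therefore satisfies the hypothesis of Proposition~\ref{two}, and the claim follows.

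\step{Step 2: the duality.}
Let $\alpha\colon\D(\A)\to\NT$ be a morphism and take $\beta$ from Lemma~\ref{power}(i). For $z\in\D(\A)=X^\kappa$, the identity map on $z(\A)$ is one of our partial operations. Since $\alpha$ preserves its domain, $\alpha(z)\in z(A)$. This says that $\beta\in B$. By Step~1, $\beta$ is an evaluation, and hence so is $\alpha$.

\step{Step 3: strongness.}
Let $Y^\kappa$ be a closed substructure of $\D(\A)$ separating the points of $A$. Then $Y$ also separates them. Suppose $\theta_Z\subseteq\ker x$, where $x\in X$, $Z\subseteq Y$ and $|Z|\leq\kappa$. If $Z$ is empty then $\delta x$ is constant, with value a nullary operation, so $x\in Y$. Otherwise list $Z$ as some $z\in Y^\kappa$. Then $z(a)\mapsto\delta x(a)$ is an algebraic unary partial operation which sends $z$ to $\delta x$, and again $x\in Y$. Thus $Y$ is saturated, and $Y=X$ by Proposition~\ref{key}. Lemma~\ref{power} completes the proof.
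\end{proof}

\section{From a natural duality to closure under ultraproducts}\label{nec}

Starting from an ultrapower outside $\ISP(\M)$, we shall construct algebras $\A\subsetneq\B$ in $\ISP(\M)$ with the same dual space. An element of $B\setminus A$ will then be a ghost element, in the terminology of \cite{CD}.

An ultrafilter $U$ is \emph{$\mu^+$-good} if, for each cardinal $\nu\leq\mu$ and each order-reversing map $f$ from the finite subsets of $\nu$ to $U$, there are $V_\alpha\in U$, for $\alpha<\nu$, with $\bigcap_{\alpha\in s}V_\alpha\subseteq f(s)$ for all non-empty finite $s$. We use two theorems of Kunen and Keisler \cite[Theorems~6.1.4 and~6.1.8]{CK}. Every set of infinite size $\mu$ carries a countably incomplete $\mu^+$-good ultrafilter. In a language of size at most $\mu$, ultrapowers by such an ultrafilter are $\mu^+$-saturated, and so contain a copy of every elementarily equivalent structure of size at most $\mu$.

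We also need the fact that good ultrafilters are not limits of small sets. This idea is due to Baker and Kunen \cite{BK}; we include a proof of the form we use.

\begin{lem}\label{good}
Let $U$ be a $\mu^+$-good ultrafilter on $I$, and let $\mathcal Z$ be a set of fewer than $\mu$ ultrafilters on $I$, all different from $U$. Then some member of $U$ belongs to no member of $\mathcal Z$.
\end{lem}

\begin{proof}
We use induction on $\nu=|\mathcal Z|$, the finite case being clear. Write $\mathcal Z=\{\,Q_\zeta\mid\zeta<\nu\,\}$. For $\xi<\nu$ the inductive hypothesis gives $E_\xi\in U$ with $E_\xi\notin Q_\zeta$ for all $\zeta\leq\xi$. For each $\beta<\nu^+$ fix an injection $j_\beta\colon\beta\to\nu$. Goodness provides $V_\beta\in U$ such that
\[
V_\alpha\cap V_\beta\subseteq E_{j_\beta(\alpha)}\qquad(\alpha<\beta<\nu^+).
\]
If $\alpha<\beta$ and $V_\alpha,V_\beta\in Q_\zeta$, then $j_\beta(\alpha)<\zeta$. So each member of $\{\,\beta\mid V_\beta\in Q_\zeta\,\}$ has fewer than $\nu$ predecessors in that set, and the set has size at most $\nu$. Consequently some $V_\beta$ lies in no $Q_\zeta$.
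\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(i)}$\Rightarrow$\textup{(iii)}]
Suppose that $\CA$ is not closed under ultraproducts, and let $\M$ now denote an arbitrary compact algebra with $\ISP(\M)=\CA$. We show that no alter ego of $\M$ yields a duality.

\step{Step 1: the algebras $\A$ and $\B$.}
Some ultrapower $\M'$ of $\M$ lies outside $\CA$. Put $\kappa=|M|+\aleph_0$, and choose $\mu$ exceeding $2^{2^\kappa}$, $|M'|$ and the size of the language. Let $U$ be a countably incomplete $\mu^+$-good ultrafilter on a set $I$. Then $\M'$ embeds in $\mathbf P=\M^I/U$, so $\mathbf P\notin\CA$. Hence the intersection $\theta$ of the kernels of all homomorphisms $\mathbf P\to\M$ is not the equality relation. Define subalgebras $\A\subsetneq\B$ of $\M^I\times\M^I=(\M^2)^I$ by
\[
A=\{\,(f,g)\mid f/U=g/U\,\},\qquad B=\{\,(f,g)\mid (f/U,g/U)\in\theta\,\}.
\]
For $J\subseteq I$ let $[u,v]_J$ agree with $u$ on $J$ and with $v$ elsewhere. Both $A$ and $B$ are closed under this operation. For $J\in U$ we have a homomorphism
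\[
r_J\colon\B\to\A,\qquad r_J(f,g)=[(f,f),(f,g)]_J.
\]

\step{Step 2: localising a homomorphism.}
Let $\C$ be $\A$ or $\B$, let $h\colon\C\to\M$ be a homomorphism, and write $u\equiv v$ for $h(u)=h(v)$. The identities
\[
[u,v]_J=m(u,[u,v]_J,[u',v]_J),\qquad [u',v]_J=m(u',[u,v]_J,[u',v]_J)
\]
show that $u\equiv u'$ implies $[u,v]_J\equiv[u',v]_J$. The same holds in the second argument, so each $J\subseteq I$ induces a binary operation $*_J$ on $h(C)$. Since
\[
a*_{I\setminus J}b=b*_Ja\qquad\text{and}\qquad a*_{J\cap K}b=(a*_Jb)*_Kb,
\]
equality of these operations defines a congruence on the Boolean algebra of subsets of $I$. It has at most $2^\kappa$ classes, so at most $2^{2^\kappa}$ ultrafilters on $I$ are unions of classes. By Lemma~\ref{good}, choose $J\in U$ lying in none of these ultrafilters, except possibly $U$ itself. A set $K\subseteq J$ with $K\notin U$ lies in none of them at all, and so is congruent to $\varnothing$. Therefore
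\begin{equation}\label{local}
u\equiv v\quad\text{whenever $u,v\in C$ agree outside $J$ and on some member of $U$.}
\end{equation}

\step{Step 3: $h=h\circ r_K$ on $C$, for all $K\in U$ with $K\subseteq J$.}
For $f\in M^I$ let $\bar f$ be the constant function whose value is the limit of $f$ along $U$, and put $f^*=[(f,f),(\bar f,\bar f)]_J\in A$. The homomorphism $f\mapsto h(f^*)$ factors through $\mathbf P$, by \eqref{local}. So if $u=(f,g)\in C$, the definition of $\theta$ gives $f^*\equiv g^*$. It follows that $r_J(u)=[f^*,u]_J\equiv[g^*,u]_J$, and then
\[
u=m([f^*,u]_J,[g^*,u]_J,u)\equiv m(r_J(u),r_J(u),u)=r_J(u).
\]
Finally $r_J(u)\equiv r_K(u)$, by \eqref{local}.

\step{Step 4: a morphism which is not an evaluation.}
By Step~3 for $\A$, each $x\in\D(\A)$ extends to a homomorphism $x\circ r_K$ on $\B$, for a suitable $K\in U$. By Step~3 for $\B$, any extension of $x$ equals $x\circ r_K$ for all sufficiently small $K\in U$. So the extension is unique; call it $\widetilde x$. Restriction $\D(\B)\to\D(\A)$ is thus a continuous bijection of compact Hausdorff spaces, and its inverse $x\mapsto\widetilde x$ is continuous.

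Take $b\in B\setminus A$ and define a continuous map $\alpha\colon\D(\A)\to M$ by $\alpha(x)=\widetilde x(b)$. On each finite set it agrees with evaluation at some $r_K(b)$, so it is a morphism for every alter ego. If $\alpha=e_{\A}(a)$, then every homomorphism $\B\to\M$ identifies $a$ and $b$. This is impossible, since $\B\in\CA$ and $b\notin A$.
\end{proof}

\section{Closed alter egos}\label{clo}

We now keep the generator fixed and ask for a closed alter ego. Let $\M$ be a compact metrisable lattice-based algebra. A set of endomorphisms of $\M$ is \emph{expansive} if there is $\epsilon>0$ such that, whenever $a\neq b$, some member $u$ satisfies $\dist(u(a),u(b))\geq\epsilon$. This does not depend on the metric. For zero-dimensional $\M$ it amounts to a separation condition of the kind used in piggybacking \cite[Chapter~7]{CD}, with finitely many clopen filters in place of the carrier maps.

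We say that $\M$ \emph{has small intervals} if each point has a base of neighbourhoods of the form $[p,q]$. Closed sublattices of powers of $[0,1]$ have this property. So does every zero-dimensional compact lattice. Indeed, zero-dimensional compact semilattices are profinite \cite{Num}, so the clopen filters and clopen ideals containing a point intersect in that point alone, and they are principal by compactness.

\begin{thm}[Duality Theorem for closed alter egos]\label{closed}
Let $\M$ be a compact metrisable lattice-based algebra with small intervals, and let $\CA=\ISP(\M)$. The following are equivalent:
\begin{enumerate}
\item[(i)] some closed alter ego of $\M$ yields a duality on $\CA$;
\item[(ii)] the closed subalgebras of $\M^2$ yield a duality on $\CA$;
\item[(iii)] the set of all endomorphisms of $\M$ is expansive.
\end{enumerate}
If $\M$ is zero-dimensional and its continuous endomorphisms form an expansive set, then $\M^\omega$ has a closed alter ego which yields a strong duality on $\CA$.
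\end{thm}

\begin{proof}
Trivially (ii) implies (i).

\step{Step 1: (iii) implies (ii).}
Let $\beta\colon\CA(\A,\M)\to M$ be continuous and preserve the closed subalgebras of $\M^2$. Then $(\beta(x),\beta(y))$ always lies in the closure of $\{\,(x(a),y(a))\mid a\in A\,\}$. Given $\eta>0$, cover $M$ by finitely many closed sets $C_i$, each inside the interior $O_i$ of an interval $[p_i,q_i]$ of diameter less than $\eta$. Lemma~\ref{SW} applies to
\[
Z=\{\,(x,i)\mid\beta(x)\in C_i\,\},\qquad W_a=\{\,(x,i)\in Z\mid x(a)\in O_i\,\}.
\]
It gives $c\in A$ with $x(c)\in[p_i,q_i]$ for every $(x,i)\in Z$. Hence $\beta$ is a uniform limit of evaluations. By (iii), distinct evaluations are at uniform distance at least $\epsilon$. So $\beta$ is an evaluation.

\step{Step 2: (i) implies (iii).}
Suppose (iii) fails. By uniform continuity of $m$ we may choose $a_n\neq b_n$, for $n<\omega$, such that
\[
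\dist\bigl(m(u(a_n),v,w),\,m(u(b_n),v,w)\bigr)\leq2^{-n}
\]
for all endomorphisms $u$ and all $v,w\in M$. Let $\A\leq\M^\omega\times\M^\omega$ consist of the pairs of eventually equal sequences, and let $\Delta\colon\M\to\A$ be the diagonal map. Put
\[
c_n=\bigl((a_0,a_1,\dots),\,(b_0,\dots,b_{n-1},a_n,a_{n+1},\dots)\bigr)\in A.
\]
Then $c_n=m(\Delta a_n,c_n,c_{n+1})$ and $c_{n+1}=m(\Delta b_n,c_n,c_{n+1})$. For each $x\in\D(\A)$ the map $x\Delta$ is an endomorphism, so $\dist(x(c_n),x(c_{n+1}))\leq2^{-n}$. The evaluations $e_{\A}(c_n)$ therefore converge uniformly, and their limit is a morphism for every closed alter ego. Its values at the coordinate projections form the pair $((a_n),(b_n))$, which is not in $A$. So it is not an evaluation.

\step{Step 3: the strong duality.}
Assume the additional hypotheses. Equip $\N=\M^\omega$ with all algebraic partial operations of arity at most two whose graphs are closed. A morphism preserves the closed subalgebras of $\N$, so the map $\beta$ of Lemma~\ref{power}(i) preserves those of $\M^2$. By Step~1 we have a duality.

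Let $Y^\omega$ be a closed substructure of $\D(\A)$ separating the points of $A$. Then $Y$ is closed under composition with continuous endomorphisms of $\M$. By compactness there is a finite set $\Omega$ of clopen filters which distinguishes any two points at distance at least $\epsilon$, the constant of expansiveness. The family $\{\,y^{-1}(H)\mid y\in Y,\ H\in\Omega\,\}$ is closed. It distinguishes $b$ from $b\land d$ whenever $b\nleqslant d$, so it separates the order. By Lemma~\ref{optimal} it contains every optimal filter of $\A$.

Let $x\in\CA(\A,\M)$. If $x$ is constant, a nullary operation places it in $Y$. Otherwise consider the countably many disjoint pairs $(G,J)$ consisting of a clopen filter and a clopen ideal of $\M$, both meeting $x(A)$. For each pair, extend $x^{-1}(G)$ to an optimal filter disjoint from $x^{-1}(J)$, and write this filter as $y^{-1}(H)$ with $y\in Y$ and $H\in\Omega$. List the maps $y$ so obtained as $z\in Y^\omega$, and let $\Gamma$ be the closure of $\{\,(z(a),\delta x(a))\mid a\in A\,\}$.

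Suppose $(w,\delta s),(w,\delta t)\in\Gamma$ with $s\nleqslant t$. Take a clopen filter $G={\uparrow}p$ containing $s$ but not $t$, and a clopen ideal $J$ containing $t$ but not $p$. Then $(G,J)$ is one of our pairs. The corresponding coordinate of $w$ lies both in the associated clopen set $H$ and in its complement, which is absurd. So $\Gamma$ is the graph of one of our partial operations. It sends $z$ to $\delta x$, whence $x\in Y$. Now apply Lemma~\ref{power}(iii).
\end{proof}

\section{Applications to bilattices}\label{app}

For a lattice $\La$, the interlaced bilattice $\La\odot\La$ has knowledge lattice $\La\times\La$, truth lattice $\La\times\La^\partial$ and negation $\neg(a,b)=(b,a)$. Its congruence lattice is isomorphic to that of $\La$ \cite[Sections~3 and~4]{CP2}.

For the bounded bilattice $\mathbf 4$, the relations in Theorem~\ref{closed}(ii) are the two trivial ones, the knowledge order and its converse \cite[Proposition~4.3]{CP1}. So that theorem returns the alter ego of \cite{CP1}. We give two infinite examples, with opposite outcomes.

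\subsection*{An interlaced bilattice with a strong duality}
Start from the sublattice $\{\,(i,j)\mid0\leq i-j\leq3\,\}$ of $\mathbb Z^2$. It is a doubly infinite staircase of covering squares, consecutive squares sharing an edge. Insert one new element in each square to make it a diamond, and call the result $\La_0$. A non-zero congruence on $\La_0$ collapses a covering pair, hence a diamond, and hence every diamond. So $\La_0$ is infinite and simple.

Form $\La$ by adjoining a top and a bottom. Let the points of $L_0$ be isolated, and let the sets ${\uparrow}a$ and ${\downarrow}a$, for $a\in L_0$, be basic neighbourhoods of the new points. Each element is comparable with all but finitely many others, so $\La$ is a zero-dimensional compact metrisable lattice. Translation by $(1,1)$ induces a continuous automorphism. Its integer powers form an expansive set, since they move each point of $L_0$ into a fixed finite set of isolated points. The same is then true on $\M=\La\odot\La$, taken without constants.

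By Theorems~\ref{closed} and~\ref{main}, $\ISP(\M)$ is a quasivariety of interlaced bilattices having a strong duality with a closed alter ego. It contains the infinite simple algebra $\La_0\odot\La_0$, so by J\'onsson's Lemma it lies in no finitely generated variety.

\subsection*{Infinitely many levels of default}
The default bilattice $\mathbf J_n$ of \cite{CDH} has elements $\top,\bot$ and $t_i,f_i$, for $i\leq n$, all named by constants. Its knowledge order consists of two chains $\bot<t_n<\dots<t_0<\top$ and $\bot<f_n<\dots<f_0<\top$. Its truth order is $f_0<\dots<f_n<\top,\bot<t_n<\dots<t_0$, and negation exchanges $t_i$ with $f_i$. Each $\mathbf J_n$ is dualisable.

The same definition with indices $i\leq\omega$ gives a compact bilattice $\mathbf J_\omega$, in which $t_i\to t_\omega$ and $f_i\to f_\omega$. In a non-principal ultrapower over $\omega$, the class of $(t_i)_{i<\omega}$ lies strictly above $t_\omega$ and below every other $t_i$. Every homomorphism to $\mathbf J_\omega$ preserves the constants and so identifies this element with $t_\omega$. By Theorem~\ref{main}, $\ISP(\mathbf J_\omega)$ has no natural duality, whichever compact generator and alter ego are tried.

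\section{How far the main theorem can be pushed}\label{sharp}

We show first that closed alter egos do not suffice in Theorem~\ref{main}, even if the generator may be changed. The example is a distributive pre-bilattice with a sequence of knowledge orders.

\begin{prop}\label{notclosed}
There is a compact lattice-based algebra $\M$ such that $\ISP(\M)$ is a quasivariety, but no closed alter ego of any compact generator yields a duality on it.
\end{prop}

\begin{proof}
For $n\leq\omega$ let $\mathbf 2_n$ be $\{0,1\}$ with the lattice operations of the usual order $\leq$ and of orders $\sqsubseteq_i$, for $i<\omega$. Here $\sqsubseteq_i$ is $\geq$ if $i=n$ and is $\leq$ otherwise. Let $\M=\prod_{n\leq\omega}\mathbf 2_n$. All operations are idempotent, so $\ISP(\M)=\ISP(\{\,\mathbf 2_n\mid n\leq\omega\,\})$. This is a quasivariety, since an ultraproduct of the $\mathbf 2_n$ is isomorphic to one of them.

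Let $\N$ be any compact generator. Let $\A\leq\prod_{n<\omega}\mathbf 2_n$ consist of the sequences of finite support, and let $c_j$ have support $\{0,\dots,j-1\}$. We claim that the maps $e_{\A}(c_j)\colon\D(\A)\to N$ form a uniformly Cauchy sequence. If not, there are $x_r\in\D(\A)$ and $r\leq j_r\leq j'_r$ for which the pairs $(v_r,w_r)=(x_r(c_{j_r}),x_r(c_{j'_r}))$ have a cluster point $(v,w)$ with $v\neq w$. Then $v\leq w$ and $v\sqsubseteq_iw$ for every $i$, so each homomorphism $\N\to\mathbf 2_n$ with $n<\omega$ identifies $v$ and $w$. Since $c_i\leq c_{i+1}\sqsubseteq_ic_i$, each homomorphism $\N\to\mathbf 2_\omega$ identifies $v_r$ and $w_r$. Hence $m(v_r,v,w)=m(w_r,v,w)$ for all $r$. Passing to the cluster point gives $v=w$, a contradiction.

The uniform limit $\alpha$ is a morphism for every closed alter ego. If $\iota_n\colon\mathbf 2_n\to\N$ is an embedding, then $\alpha(\iota_n\pi_n)=\iota_n(1)$ for every $n<\omega$. So $\alpha$ is not evaluation at a sequence of finite support.
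\end{proof}

One might next hope to remove the compactness assumption on $\M$, or to arrange that the dual spaces be Boolean, as they are in \cite{CP1}. Neither is possible.

\begin{thm}\label{counter}
Within the variety of bounded distributive bilattices with conflation there are
\begin{enumerate}
\item[(i)] a quasivariety of the form $\ISP(\M)$ which has no compact generator, and so has no natural duality;
\item[(ii)] a quasivariety which has a strong natural duality but no zero-dimensional compact generator.
\end{enumerate}
\end{thm}

Conflation is here an involution commuting with negation. The functor $\La\mapsto\La\odot\La$, with conflation $-(a,b)=({\sim}b,{\sim}a)$, is an equivalence from De Morgan algebras to this variety \cite[Section~5]{CP2}. The algebra $\La$ is recovered on $\{\,a\mid a\leq_k1_t\,\}$ by the terms $\land_k$, $\lor_k$, $0_k$, $1_t$ and $(-\neg a)\land_k1_t$. Both passages preserve subalgebras, products, ultraproducts, compactness and zero-dimensionality. So it suffices to give examples among De Morgan algebras.

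The variety of De Morgan algebras is $\ISP(\mathbf{dM})$ for a four-element algebra $\mathbf{dM}$. For a non-trivial De Morgan algebra $\Sa$, the class $\mathcal Q(\Sa)=\ISP(\Sa\times\mathbf{dM})$ therefore consists of the trivial algebras and those admitting a homomorphism to $\Sa$. It is a quasivariety provided every ultrapower of $\Sa$ admits such a homomorphism. For any $\N$ with $\ISP(\N)=\mathcal Q(\Sa)$ there are homomorphisms $\Sa\to\N\to\Sa$.

A \emph{bisection} is a pair $s,t$ of fixed points of $\sim$ with $s\lor t=1$. Homomorphisms preserve bisections. In a compact algebra, the joins of pairs of fixed points form a closed set, so there is a bisection as soon as such joins approximate $1$. In each example $\Sa$ will have no bisection, while every $\N$ of the relevant kind which receives a homomorphism from $\Sa$ will have one. The use of graphs of large girth as an obstacle to compactness goes back to Taylor \cite{Tay}.

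\begin{proof}[Proof of Theorem~\ref{counter}\textup{(i)}]
For $n\geq1$ choose a finite regular graph $G_n$ of girth greater than $n$ whose normalised adjacency operator has norm at most $1/(n+1)$ on the functions of mean zero. Such graphs exist by \cite{LPS}: for every prime $p\equiv1\pmod4$ there are non-bipartite connected $(p+1)$-regular graphs of arbitrarily large girth whose non-trivial eigenvalues have modulus at most $2\sqrt p$.

Let $X=\prod_nG_n$ carry the product $\mu$ of the uniform probability measures, and let $\mathbb B$ be its measure algebra. Let $\nu$ be the product, on $X\times X$, of the uniform probability measures on directed edges. It is symmetric, with marginals $\mu$. Define $T$ on the real space $L^2(\mu)$ by
\[
\langle Tf,g\rangle=\int f(x)g(y)\,d\nu(x,y).
\]
Finite products of eigenfunctions of the $G_n$ give an orthonormal eigenbasis for $T$. If the last non-constant factor is the $n$th, the eigenvalue has modulus at most $1/(n+1)$. So $T$ is compact, and $\langle Tf,f\rangle\geq-\frac12\|f\|^2$. Define a De Morgan algebra $\Sa$, a bounded sublattice of $\mathbb B\times\mathbb B^\partial$, by
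\[
S=\{\,(u,v)\mid\nu(u\times v)=0\,\},\qquad{\sim}(u,v)=(v,u).
\]
A bisection would consist of $(u,u)$ and $(w,w)$ with $w$ the complement of $u$. Then $f=1_u-1_w$ would have norm $1$ and satisfy $\langle Tf,f\rangle=-1$. So $\Sa$ has no bisection.

\step{Step 1: $\mathcal Q(\Sa)$ is a quasivariety.}
Let $U$ be an ultrafilter on $I$. For $u=(u_i)/U\in\mathbb B^I/U$, let $\phi_u\geq0$ be the weak limit of $1_{u_i}$ along $U$, and let $u^+\in\mathbb B$ be the set on which $\phi_u>0$. The ideal $\{\,u\mid\phi_u=0\,\}$ meets the diagonal copy of $\mathbb B$ only in $0$, and contains $u\setminus u^+$ for every $u$. As $\mathbb B$ is complete, Sikorski's Extension Theorem gives a Boolean retraction $\rho\colon\mathbb B^I/U\to\mathbb B$ annihilating this ideal. In particular $\rho(u)\leq u^+$.

If $(u_i,v_i)\in S$ for all $i$, compactness of $T$ gives
\[
\langle T\phi_u,\phi_v\rangle=\lim_U\,\langle T1_{u_i},1_{v_i}\rangle=0.
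\]
Hence $\nu(u^+\times v^+)=0$. So $(u,v)\mapsto(\rho(u),\rho(v))$ is a homomorphism $\Sa^I/U\to\Sa$.

\step{Step 2: a compact target has a bisection.}
Let $h\colon\Sa\to\N$ with $\N$ compact, and let $C$ be the closure of $\{\,h(u,0)\mid u\in\mathbb B\,\}$. It is a distributive lattice with bounds $h(0,0)$ and $1$. By compactness it is complemented, and complementation is continuous because its graph is closed. Every compact Hausdorff Boolean algebra is topologically isomorphic to a power of $\mathbf 2$ \cite{Str}. Each coordinate of $C$ thus determines an ultrafilter of $\mathbb B$.

Take any $n$ coordinates. Each of their ultrafilters contains the cylinder over one vertex of $G_n$. These vertices induce a forest, so they can be partitioned into two independent sets, with cylinders $u$ and $w$. Then $s=(u,u)$ and $t=(w,w)$ are fixed points in $\Sa$, and $h(s\lor t)=h(u\cup w,0)$ equals $1$ in the chosen coordinates. So $\N$ has a bisection, and there is no homomorphism $\N\to\Sa$.
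\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(ii)}]
Give $X=\prod_{i\geq1}\{-1,1\}$ its uniform measure, and let $\tau_i$ change the sign of the $i$th coordinate. Put
\[
K=\{\,f\in L^2(X)\mid|f|\leq1\text{ and }|f-f\circ\tau_i|\leq1/i\text{ for all }i\,\}.
\]
This is a De Morgan algebra $\K$ under the pointwise lattice operations and $({\sim}f)(x)=-f(-x)$, and its operations are continuous in norm. It is compact, by a standard concentration estimate. Namely, $K$ is closed and bounded, and the Walsh coefficients of $f\in K$ satisfy
\[
\sum_{E\ni i}\widehat f(E)^2=\tfrac14\|f-f\circ\tau_i\|^2\leq i^{-2},
\]
so $f$ is within $(\sum_{i>n}i^{-2})^{1/2}$ of a function of the first $n$ coordinates. Limits along ultrafilters now show that $\mathcal Q(\K)$ is a quasivariety. By Theorem~\ref{main}, applied to $\K\times\mathbf{dM}$, it has a strong duality.

The fixed points of $\sim$ are the odd functions. If $s,t$ were a bisection, then $s\lor t=1$ and $s\land t=-1$, so $s$ would take only the values $\pm1$. It would then be invariant under every $\tau_i$, hence constant, and so not odd. Thus $\K$ has no bisection.

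Let $h\colon\K\to\N$ with $\N$ compact and zero-dimensional. The distributive lattice underlying $\N$ is profinite \cite{Num}, so finite intersections of clopen prime filters form a neighbourhood base at $1$. It is therefore enough, given prime filters $P_1,\dots,P_k$ of $\K$, to find odd $s,t\in K$ with $s\lor t$ in each $P_j$.

Choose $n$ with $\sum_{i\leq n}1/i>4k$, and give $Q=\{-1,1\}^n$ the metric $\dist(x,y)=\sum_{x_i\neq y_i}1/i$. The $1$-Lipschitz maps $Q\to[-1,1]$ may be regarded as members of $K$. The functions $c_x=\max(-1,1-\dist(x,\cdot))$, for $x\in Q$, have join $1$, so we can choose $x^j\in Q$ with $c_{x^j}\in P_j$. Join two of the points $\pm x^1,\dots,\pm x^k$ when their distance is less than $2$. By the choice of $n$, no component of this graph contains an antipodal pair. So there is an odd assignment of signs to these points which is constant on components. It is $1$-Lipschitz, and hence extends to a $1$-Lipschitz map $f\colon Q\to[-1,1]$. Put $s(x)=\frac12(f(x)-f(-x))$ and $t=-s$. These are odd members of $K$ with $|s(x^j)|=1$. Hence $s\lor t=|s|\geq c_{x^j}$ for every $j$, as required.
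\end{proof}

\section{Concluding remarks}

The proof in \cite{CP1} uses prime filters of the truth lattice to connect a distributive bilattice with its dual space. Cuts perform this task in the absence of distributivity, and closure under ultraproducts is what makes the space of cuts compact and ensures that there are enough of them. Section~\ref{nec} shows that no other method could do without this hypothesis. The price of the generality is a large alter ego. We have not sought economical ones, or axioms for the dual categories, and for finite generators the classical constructions remain preferable.

Two questions are left open. The argument of Section~\ref{nec} uses only a majority term, and we do not know whether such a term can replace the lattice reduct in the other direction of Theorem~\ref{main}. Nor do we have a criterion for dualisability by a closed alter ego when the generator is not metrisable or lacks small intervals.

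\begin{thebibliography}{99}

\bibitem{AP} M. Abbadini and A. P\v renosil, \emph{Duality for finitely valued algebras}, arXiv:2505.11490.

\bibitem{BK} J. Baker and K. Kunen, \emph{Limits in the uniform ultrafilters}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CCP} L. M. Cabrer, A. P. K. Craig and H. A. Priestley, \emph{Product representation for default bilattices: an application of natural duality theory}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1311.0710.

\bibitem{CP1} L. M. Cabrer and H. A. Priestley, \emph{Distributive bilattices from the perspective of natural duality theory}, Algebra Universalis \textbf{73} (2015); arXiv:1308.4495.

\bibitem{CP2} L. M. Cabrer and H. A. Priestley, \emph{A general framework for product representations: bilattices and beyond}, Log. J. IGPL \textbf{23} (2015); arXiv:1503.06921.

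\bibitem{CP3} L. M. Cabrer and H. A. Priestley, \emph{Natural dualities through product representations: bilattices and beyond}, Studia Logica \textbf{104} (2016); arXiv:1507.04466.

\bibitem{Cam} M. Campercholi, \emph{Global representations of algebras with a near-unanimity term}, arXiv:2609.01445.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{CD} D. M. Clark and B. A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge University Press, 1998.

\bibitem{CDH} A. P. K. Craig, B. A. Davey and M. Haviar, \emph{Expanding Belnap: dualities for a new class of default bilattices}, Algebra Universalis \textbf{81} (2020); arXiv:1808.09636.

\bibitem{DHP} B. A. Davey, M. Haviar and H. A. Priestley, \emph{Piggyback dualities revisited}, Algebra Universalis \textbf{76} (2016); arXiv:1501.02512.

\bibitem{DW} B. A. Davey and H. Werner, \emph{Dualities and equivalences for varieties of algebras}, Contributions to Lattice Theory (Szeged, 1980), North-Holland, 1983.

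\bibitem{GK} G. Gierz and K. Keimel, \emph{A lemma on primes appearing in algebra and analysis}, Houston J. Math. \textbf{3} (1977).

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988).

\bibitem{Num} K. Numakura, \emph{Theorems on compact totally disconnected semigroups and lattices}, Proc. Amer. Math. Soc. \textbf{8} (1957).

\bibitem{Str} D. Papert Strauss, \emph{Topological lattices}, Proc. London Math. Soc. (3) \textbf{18} (1968).

\bibitem{Tay} W. Taylor, \emph{Atomic compactness and graph theory}, Fund. Math. \textbf{65} (1969).

\bibitem{Urq} A. Urquhart, \emph{A topological representation theory for lattices}, Algebra Universalis \textbf{8} (1978).

\bibitem{Vag} D. Vaggione, \emph{Infinitary Baker--Pixley theorem}, Algebra Universalis \textbf{79} (2018).

\end{thebibliography}

\end{document}
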